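\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\eps}{\varepsilon}

\title{Exact enumeration of lozenge tilings of hexagons\\ with three cut off corners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an exact formula for the number of lozenge tilings of an arbitrary centrally symmetric hexagon with arbitrary staircases removed from three alternating corners. The formula is a product of factors $|1+\zeta^s+\zeta^t|^{1/3}$, where $\zeta$ is a root of unity, times an explicit determinant whose order depends only on the differences between the six parameters. When all six are equal the determinant is empty, and we recover Yan's formula for the triangular region of Ciucu and Krattenthaler. For that region we also prove a one-parameter deformation of Yan's formula, and its analogue for cyclically symmetric tilings. Finally, we find the asymptotic number of plane partitions whose projections fit in three staircases with fixed size differences, including the constant factor.
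\end{abstract}

\section{Introduction}\label{sec:intro}

A lozenge is a union of two adjacent unit triangles of the triangular lattice, and a lozenge tiling of a region is a partition of it into lozenges. The basic example is the hexagon $H(a,b,c)$ with sides $a,b,c,a,b,c$. Its tilings are pictures of the plane partitions in an $a\times b\times c$ box~\cite{DT}, that is, of the order ideals of $[a]\times[b]\times[c]$, and these are counted by MacMahon's product formula~\cite{M}.

Proctor~\cite{P} found a product formula for the hexagon with a maximal staircase cut off from one corner, and Ciucu and Krattenthaler~\cite{CK} treated several cases with two corners. They also considered the region $H_3(a,b,c)$ obtained by cutting maximal staircases from three alternating corners. Their data suggested that it has no simple product formula in general, but that the number $T_n$ of tilings of $\mathcal T_n=H_3(n,n,n)$ should have one. This case was recently settled by Yan~\cite{Y}. For $N\geq3$ and $\zeta=e^{2\pi\ii/N}$, let
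\begin{equation}\label{eq:Pi}
\Pi_N=\prod_{\substack{1\leq s<t\leq N-1\\1+\zeta^s+\zeta^t\neq0}}\left|1+\zeta^s+\zeta^t\right|^{1/3}.
\end{equation}
Yan proved that $T_n=\Pi_{3n+3}$. As reported in~\cite{Y}, the formula was found independently by Elkies and proved by Kuperberg in unpublished correspondence.

In this paper, we extend this result to all side lengths and all staircase sizes. Let $a,b,c,p,q,r$ be non-negative integers with
\begin{equation}\label{eq:range}
\max\{b,c\}\leq p\leq b+c,\qquad\max\{a,c\}\leq q\leq a+c,\qquad\max\{a,b\}\leq r\leq a+b.
\end{equation}
Let $Z(a,b,c;p,q,r)$ be the number of plane partitions in $[a]\times[b]\times[c]$ all of whose cubes $(x,y,z)$ satisfy
\begin{equation}\label{eq:stairs}
y+z\leq p+1,\qquad x+z\leq q+1,\qquad x+y\leq r+1.
\end{equation}
As in~\cite[Section 1]{CK}, this is the number of tilings of a region $\mathcal H$, obtained from $H(a,b,c)$ by removing three staircases of lozenges. The upper bounds in~\eqref{eq:range} give empty staircases, and the lower bounds give $H_3(a,b,c)$. There is no loss of generality in~\eqref{eq:range}, since redundant constraints can be tightened until it holds. We also write $T(p,q,r)$ for the number of plane partitions satisfying~\eqref{eq:stairs} with no box imposed, so that $T_n=T(n,n,n)$. Throughout,
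\[N=p+q+r+3,\qquad\omega=e^{2\pi\ii/3}.\]
Table~\ref{table:1} compares some values of $T(p,q,r)$ with $\Pi_N$.

\begin{table}[h]
\renewcommand{\arraystretch}{1.25}
\centering
\begin{tabular}{c||c|c|c|c|c|c|c|c}
$(p,q,r)$&$(2,3,3)$&$(2,2,4)$&$(3,3,3)$&$(2,3,4)$&$(3,3,4)$&$(2,4,4)$&$(3,4,4)$&$(3,3,5)$\\\hline
$T(p,q,r)$&23&11&104&26&159&46&464&170\\\hline
$\Pi_N$&23&23&104&104&159&159&464&464
\end{tabular}
\caption{Values of $T(p,q,r)$ and $\Pi_N$ with $11\leq N\leq14$.}\label{table:1}
\end{table}

Our main result identifies the ratio $Z(a,b,c;p,q,r)/\Pi_N$. Let $e_1,e_2,e_3$ and $s_\lambda$ be the elementary symmetric and Schur polynomials in $x_1,x_2,x_3$, and let $\Delta=(x_2-x_1)(x_3-x_1)(x_3-x_2)$. For a symmetric Laurent polynomial $f$, put
\[\langle f\rangle=\frac1{6N^2}\sum_{\substack{\beta^N=\gamma^N=1\\1+\beta+\gamma\neq0}}\frac{(\Delta^2f)(1,\beta,\gamma)}{1+\beta+\gamma}.\]
For integers $u,v\geq0$, define two sets of polynomials of degree $2u+v-1$ by
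\[\mathcal E(u,v)=\{e_2^je_3^k:j,k\geq0,\ 2j+3k=2u+v-1\},\qquad\mathcal S(u,v)=\{s_{(u+v,j,k)}:j\geq k\geq0,\ j+k=u-1\}.\]
Each of the three triples
\begin{equation}\label{eq:corners}
(u,v,t)=(q-a,\ r-a,\ 0),\qquad(r-b,\ p-b,\ r+1),\qquad(p-c,\ q-c,\ p+r+2)
\end{equation}
contributes to a list of \emph{column functions} and a list of \emph{row functions}, as follows.
\[\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c}
&\text{column functions}&\text{row functions}\\\hline
u\geq v&e_3^{t-u-1}\,\mathcal E(u,v)&e_3^{-t-v}\,\mathcal S(v,u)\\
u<v&e_3^{t-u-1}\,\mathcal S(u,v)&e_3^{-t-v}\,\mathcal E(v,u)
\end{array}\]
The \emph{corner matrix} $K$ has the entry $\langle hf\rangle$ in row $h$ and column $f$. We will see that the lengths of the two lists differ by at most one. If they differ, we complete $K$ to a square matrix by appending the row $\big(\frac3Nf(1,\omega,\omega^2)\big)_f$ or the column $\big(\frac3Nh(1,\omega,\omega^2)\big)_h$. The empty matrix has determinant 1.

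\begin{theorem}\label{thm:main}
For all non-negative integers $a,b,c,p,q,r$ satisfying~\eqref{eq:range},
\[Z(a,b,c;p,q,r)=\Pi_N\cdot|\det K|.\]
\end{theorem}

The order of $K$ does not change when the same integer is added to all six parameters. For $H_3(a,b,c)$ with $a\leq b\leq c$ it is at most $\lceil(c-a)/2\rceil+1$, however large the hexagon is. For $\mathcal T_n$ it is 0, which is Yan's theorem. When no box is imposed, $K$ consists of two Hankel blocks. Let $I(\delta)$ be the set of non-negative terms of the sequence $\delta-2,\delta-5,\delta-8,\ldots$, and let
\[\mu_{\eps,j}=\big\langle e_2^j\,e_3^{(\eps N-2j-5)/3}\big\rangle\]
whenever $\eps\in\{1,2\}$, $j\geq0$ and the exponent of $e_3$ is an integer.

\begin{corollary}\label{cor:hankel}
Let $p\leq q\leq r\leq p+q$, and put $\delta_1=r-q$, $\delta_2=q-p$, $\delta_3=r-p$. Form the matrix with rows $(\eps,i)$, where $\eps\in\{1,2\}$ and $i\in I(\delta_\eps)$, with columns $j\in I(\delta_3)$, and with entries $\mu_{\eps,i+j}$. If it is not square, complete it by a row with $3/N$ at $j=0$, or a column with $3/N$ at each row with $i=0$, the other new entries being zero. If $K$ is the resulting matrix, then $T(p,q,r)=\Pi_N|\det K|$. In particular, for $n\geq2$,
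\[T(n,n,n+1)=\Pi_{3n+4},\qquad T(n,n+1,n+1)=\Pi_{3n+5},\qquad T(n-1,n,n+1)=\frac{T_n}{n+1}.\]
\end{corollary}

Our second result places Yan's formula in a continuous family of pure product formulas. For a real number $g>0$, write
\[[z]=\sin\frac{\pi z}{3n+3g},\qquad Q^z=\exp\frac{2\pi\ii z}{3n+3g},\qquad\varphi(h)=\frac{[h]\,[h-1+2g]}{[h+g]\,[h-1+g]}.\]
For each of the three zigzag sides of $\mathcal T_n$, the centres of the unit triangles lie on equally spaced lines parallel to that side. Number these lines $0,1,2,\ldots$, starting from the side. The two halves of a lozenge lie on a common line for one side, and on consecutive lines $h-1,h$ and $h'-1,h'$ for the other two. Give the lozenge the weight $\sqrt{\varphi(h)\varphi(h')}$, which is positive, and give a tiling the product of the weights of its lozenges. For $g=1$, all weights equal 1.

\begin{theorem}\label{thm:weight}
Let $n\geq1$ and $g>0$, and let $\mathcal A^*$ be the set of triples $l\neq(n,n,n)$ of non-negative integers with sum $3n$.
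\begin{enumerate}[label=\textup{\alph*)}]
\item\label{w1} The sum of the weights of all tilings of $\mathcal T_n$ is
\[\prod_{l\in\mathcal A^*}\left|1+Q^{l_1+g}+Q^{l_1+l_2+2g}\right|^{1/3}.\]
\item\label{w2} The sum of the cube roots of the weights of the tilings invariant under rotation by $120^\circ$ is the same product restricted to $l_1\equiv l_2\pmod3$. In particular, the number of these tilings is the product~\eqref{eq:Pi} with $N=3n+3$, restricted to $3\mid s+t$.
\item\label{w3} If instead the lozenges with both halves on a common line numbered $0$ have weight $1/2$, and all others have weight $1$, then the sum of the weights of all tilings is $\left(1-(-8)^{-n}\right)T_{n-1}$, where $T_0=1$.
\end{enumerate}
\end{theorem}

The weight $1/2$ in~\ref{w3} is the one that Ciucu and Krattenthaler~\cite{CK} use along two staircases.

Yan~\cite{Y} determined $\log T_n$ up to an error $o(n^2)$. Our last result has error $o(1)$, and allows unequal staircases. The reason is that, to leading order, the determinant in Corollary~\ref{cor:hankel} is a product. Let
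\[\mathfrak m=\frac{3\sqrt3}{4\pi}L(2,\chi_{-3}),\qquad\kappa=\frac{3\sqrt3}{2\pi},\qquad\varpi=\frac{\sqrt3\,\Gamma(1/3)^3}{2\pi},\]
where $\chi_{-3}$ is the non-trivial Dirichlet character modulo 3.

\begin{theorem}\label{thm:asym}
The following hold as $N\to\infty$.
\begin{enumerate}[label=\textup{\alph*)}]
\item\label{a1} Let $p\leq q\leq r$ have fixed differences $\delta_1,\delta_2,\delta_3$, of which exactly $d_0$ are divisible by $3$. Then
\[T(p,q,r)\sim3^{5/12}\,2^{-N/2}e^{\mathfrak mN^2/6}\left(\frac{\kappa\varpi N}9\right)^{(d_0-1)/6}\ \prod_{\eps=1}^3\ \prod_{j\in I(\delta_\eps)}\sqrt\kappa\;j!\left(\frac\varpi N\right)^{j+1/2}.\]
In particular, $T_n\sim3^{5/12}(2\pi)^{-2/3}\,\Gamma(1/3)\,N^{1/3}\,2^{-N/2}e^{\mathfrak mN^2/6}$, where $N=3n+3$.
\item\label{a2} If the differences between $a,b,c,p,q,r$ stay bounded, then $Z(a,b,c;p,q,r)$ lies between two positive constant multiples of
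\[N^{\frac13-\frac16\left((p-q)^2+(q-r)^2+(r-p)^2\right)}\,2^{-N/2}e^{\mathfrak mN^2/6}.\]
\end{enumerate}
\end{theorem}

We do not evaluate $\det K$ in closed form for general finite parameters, and the data in~\cite{CK} suggest that no simple evaluation exists. We also leave open the enumeration of the tilings of $\mathcal T_n$ with a reflective symmetry.

\section{Main Result}

\subsection{Proof sketch}

Extending the three zigzag sides of $\mathcal H$ until they meet gives a triangular region $\Theta\supseteq\mathcal H$, which need not be tileable. Its adjacency matrix $M$ is diagonalised by antisymmetrised exponentials. This is the method of Yan~\cite{Y}, which goes back to Kenyon, Propp and Wilson~\cite[Section 6.9]{KPW}.

It remains to remove the three pieces of $\Theta\setminus\mathcal H$. In general, deleting vertices leads to a minor of $M^{-1}$, as in Kenyon's work on local statistics~\cite{Ken}. Here much more can be said. The unit triangles in each piece are indexed by partitions, and $M$ or its transpose acts on the corresponding Schur polynomials as multiplication by $e_1$. (For the related description of tiling matrices by multiplication of monomials, see Cook and Nagel~\cite{CN}.) Only the cokernels of these maps matter, and the row and column functions are bases for them. We border $M$ by these bases and compute the determinant of the bordered matrix in two ways.

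\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]\mbox{}

\medskip
\textbf{I. Coordinates and reduction to a determinant}

Project $\mathbb R^3$ along $(1,1,1)$. Label the unit triangle containing the image of a generic point $(x,y,z)$ by
\[(i,j,k)=(\lfloor y-z\rfloor,\lfloor z-x\rfloor,\lfloor x-y\rfloor).\]
Call it black if $i+j+k=-2$ and white if $i+j+k=-1$. The neighbours of a black triangle are obtained by increasing one coordinate by 1. The hexagon $H(a,b,c)$ is given by
\begin{equation}\label{eq:hex}
-c\leq i<b,\qquad-a\leq j<c,\qquad-b\leq k<a.
\end{equation}
Let $\Theta$ be the set of unit triangles with
\begin{equation}\label{eq:theta}
i-j\leq r,\qquad j-k\leq p,\qquad k-i\leq q.
\end{equation}

In the tiling for the empty plane partition, the bottom face of the position $(x,y,1)$ of the box covers the two triangles with $i=y-1$ and $j=-x$. It belongs to a removed staircase exactly when $x+y>r+1$, that is, when $i-j>r$. These two triangles always satisfy the other inequalities in~\eqref{eq:theta}, as $j-k\leq i+2j+2<b\leq p$ and $k-i\leq-1-2i-j<a\leq q$. By cyclic symmetry, $\mathcal H$ is the set of triangles satisfying both~\eqref{eq:hex} and~\eqref{eq:theta}.

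Let $B$ and $W$ be the sets of black and white triangles of $\Theta$, and let $M$ be the $W\times B$ adjacency matrix. Its submatrix $M_0$ for $\mathcal H$ is square, because $\mathcal H$ has a tiling. Tilings of $\mathcal H$ correspond to the non-zero terms of $\det M_0$. Removing a cube from a plane partition multiplies the corresponding permutation by a 3-cycle, so all these terms have the same sign. Hence
\begin{equation}\label{eq:M0}
Z(a,b,c;p,q,r)=|\det M_0|.
\end{equation}

\medskip
\textbf{II. Diagonalising $M$}

Relabel $(i,j,k)$ as $\xi=(i,\ j+r+1,\ k+p+r+2)$. For $\sigma\in\mathbb Z$, put
\[V_\sigma=\{\xi\in\mathbb Z^3:\xi_1<\xi_2<\xi_3<\xi_1+N,\ \xi_1+\xi_2+\xi_3=\sigma\}.\]
Then $B=V_{p+2r+1}$ and $W=V_{p+2r+2}$. Reduction modulo $N$ is a bijection from $V_\sigma$ to the 3-subsets of $\mathbb Z/N\mathbb Z$ with sum $\sigma$. Indeed, such a subset lifts to a periodic subset of $\mathbb Z$, and the sums of three consecutive elements of the lift increase in steps of $N$.

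For a triple $\bx$ of distinct $N$-th roots of unity, let $A_\xi(\bx)=\det\big(x_s^{\xi_{s'}}\big)_{s,s'=1}^3$. If we increase one coordinate of $\xi\in B$ and the result $\xi^+$ is not in $W$, then two of its coordinates agree modulo $N$, so $A_{\xi^+}(\bx)=0$. Therefore
\begin{equation}\label{eq:eigen}
\sum_{\xi^+\in W}A_{\xi^+}(\bx)M(\xi^+,\xi)=e_1(\bx)A_\xi(\bx)\qquad(\xi\in B).
\end{equation}

Consider such triples up to reordering and multiplication by an $N$-th root of unity, and let $\Omega$ contain one triple from each class with $e_1\neq0$. If $3\mid N$, there is one more class, that of $\bx_0=(1,\omega,\omega^2)$. It is the only class whose underlying sets are preserved by a non-trivial rotation.

\begin{claim}\label{claim:unitary}
The vectors $(A_\xi(\bx)/N)_{\xi\in V_\sigma}$ with $\bx\in\Omega$, together with $(A_\xi(\bx_0)/(\sqrt3N))_{\xi\in V_\sigma}$ if $3$ divides both $N$ and $\sigma$, form an orthonormal basis of $\mathbb C^{V_\sigma}$.
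\end{claim}
\begin{proof}[Proof of Claim~\ref{claim:unitary}]
Select the subsets with sum $\sigma$ by averaging over roots of unity $\rho$, and then apply the Cauchy--Binet formula. This gives
\[\sum_{\xi\in V_\sigma}A_\xi(\bx)\overline{A_\xi(\by)}=\frac1N\sum_{\rho^N=1}\rho^{-\sigma}\sum_{0\leq\xi_1<\xi_2<\xi_3<N}A_\xi(\rho\bx)\overline{A_\xi(\by)}=N^2\sum_{\rho^N=1}\rho^{-\sigma}\det\big(\mathbf 1_{\rho x_s=y_{s'}}\big)_{s,s'}.\]
This is 0 if $\bx$ and $\by$ are in different classes, $N^2$ if $\bx=\by\in\Omega$, and $N^2(1+\omega^\sigma+\omega^{2\sigma})$ if $\bx=\by=\bx_0$. The vectors span, because the third exterior power of the $N\times N$ Fourier matrix is invertible, and triples in the same class give proportional vectors on $V_\sigma$.
\renewcommand{\qedsymbol}{$\boxdot$}
\end{proof}

Let $U_B$ and $U_W$ be the unitary matrices with these vectors as rows. At most one of them has a row for $\bx_0$. By~\eqref{eq:eigen}, $\Lambda=U_WMU_B^*$ is the diagonal matrix with entries $e_1(\bx)$, $\bx\in\Omega$, with an additional zero row if $U_W$ has a row for $\bx_0$, and an additional zero column if $U_B$ has one.

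\medskip
\textbf{III. The three corners}

To the three triples in~\eqref{eq:corners}, associate the following subsets $P^+,P^-$ of $\Theta$ and coordinates $\xi'$.
\[\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c}
\text{corner}&P^+&P^-&\xi'\\\hline
1&k\geq a&j<-a&(\xi_3-N,\xi_1,\xi_2)\\
2&i\geq b&k<-b&(\xi_1,\xi_2,\xi_3)\\
3&j\geq c&i<-c&(\xi_2,\xi_3,\xi_1+N)
\end{array}\]
By~\eqref{eq:hex}, the three sets $P^+\cup P^-$ cover $\Theta\setminus\mathcal H$. They are also disjoint, and by symmetry it suffices to check this for corners 1 and 2. The conditions $k\geq a$ and $k<-b$ are incompatible. Since $i+j+k\in\{-2,-1\}$, each of the other three combinations implies both $i\geq b$ and $j<-a$. Then $i-j>a+b\geq r$, contrary to~\eqref{eq:theta}.

Fix a corner, with its triple $(u,v,t)$. We have $A_{\xi'}(\bx)=A_\xi(\bx)$, and substitution shows that
\[P^+=\{\xi_1'\geq t-u-1\},\qquad P^-=\{\xi_3'\leq t+v\}.\]
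Moreover, $\xi'_1+\xi'_2+\xi'_3$ equals $3t+v-u-1$ on $W$ and one less on $B$. Attach to the triangles of $P^+$ and $P^-$, respectively, the partitions
\[\lambda=(\xi_3'-2,\ \xi_2'-1,\ \xi_1')-(t-u-1)(1,1,1),\qquad\tilde\lambda=(t+v)(1,1,1)-(\xi_1'+2,\ \xi_2'+1,\ \xi_3').\]
The size of $\lambda$ is $2u+v-1$ for white triangles and one less for black ones. The size of $\tilde\lambda$ is $2v+u-1$ for black triangles and one less for white ones.

Every partition of these sizes with at most three parts occurs. To see this, note that $\xi_3'-\xi_1'$ exceeds the size by at most 2, so it is enough that $2u+v$ and $2v+u$ are at most $p+q+r$. At corner 1 this holds because $u\leq\min\{p,q\}$ and $v\leq\min\{p,r\}$ by~\eqref{eq:range}, and the other corners are symmetric.

In these terms, $P^+\setminus P^-$ is given by $\lambda_1\geq u+v$, and $P^-\setminus P^+$ by $\tilde\lambda_1\geq u+v$. By the bialternant formula, at every triple $\bx$ we have
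\begin{equation}\label{eq:schur}
A_\xi=\Delta\,e_3^{t-u-1}s_\lambda\quad\text{on }P^+,\qquad\overline{A_\xi}=-\Delta\,e_3^{-t-v}s_{\tilde\lambda}\quad\text{on }P^-.
\end{equation}
The neighbours in $\Theta$ of a black triangle of $P^+$ are obtained by adding a box to $\lambda$, and those of a white triangle of $P^-$ by adding a box to $\tilde\lambda$. So by Pieri's rule, $M$ acts on $P^+$, and $M^{\mathsf T}$ acts on $P^-$, as multiplication of Schur polynomials by $e_1$.

\begin{claim}\label{claim:basis}
Let $u,v\geq0$ and $d=2u+v-1$, and consider partitions with at most three parts.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The polynomials $e_1s_\lambda$ with $|\lambda|=d-1$, together with $\mathcal E(u,v)$, form a basis of the $\mathbb Z$-span of the $s_\lambda$ with $|\lambda|=d$.
\item The polynomials $e_1s_\lambda$ with $|\lambda|=d-1$ and $\lambda_1\geq u+v$, together with $\mathcal S(u,v)$, form a basis of the $\mathbb Z$-span of the $s_\lambda$ with $|\lambda|=d$ and $\lambda_1\geq u+v$.
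\end{enumerate}
\end{claim}
\begin{proof}[Proof of Claim~\ref{claim:basis}]
Part (i) holds because the Schur polynomials form a $\mathbb Z$-basis of $\mathbb Z[e_1,e_2,e_3]$. All partitions in (ii) have $\lambda_2<u$. Hence $\lambda\mapsto\lambda+(1,0,0)$ is a bijection from those of size $d-1$ to those of size $d$ with first part greater than $u+v$. The remaining ones of size $d$ index $\mathcal S(u,v)$. Finally, $e_1s_\lambda$ is $s_{\lambda+(1,0,0)}$ plus Schur polynomials with first part $\lambda_1$, so the transition matrix is unitriangular.
\renewcommand{\qedsymbol}{$\boxdot$}
\end{proof}

Now partition $\Theta\setminus\mathcal H$ into two sets $R^+$ and $R^-$. At a corner with $u\geq v$, put $P^+$ into $R^+$ and $P^-\setminus P^+$ into $R^-$. At a corner with $u<v$, put $P^+\setminus P^-$ into $R^+$ and $P^-$ into $R^-$. In $\Theta$, all neighbours of a black triangle of $R^+$ lie in $R^+$, and all neighbours of a white triangle of $R^-$ lie in $R^-$.

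Expand the elements of the sets $\mathcal E$ and $\mathcal S$ in Schur polynomials, and place the coefficients on the corresponding triangles of the relevant corner. This gives a matrix $F$ with a column supported on $W\cap R^+$ for each column function $f$, and a matrix $G$ with a row supported on $B\cap R^-$ for each row function $h$. By~\eqref{eq:schur},
\begin{equation}\label{eq:FG}
\sum_{\xi\in W}A_\xi(\bx)F(\xi,f)=(\Delta f)(\bx),\qquad\sum_{\xi\in B}G(h,\xi)\overline{A_\xi(\bx)}=-(\Delta h)(\bx).
\end{equation}

\medskip
\textbf{IV. Two evaluations of a bordered determinant}

Let
\[\widetilde M=\begin{pmatrix}M&F\\G&0\end{pmatrix}.\]
Divide its columns into three groups: $B\cap R^+$ with the column functions, then $B\cap\mathcal H$, then $B\cap R^-$. Divide its rows into $W\cap R^+$, then $W\cap\mathcal H$, then $W\cap R^-$ with the row functions. By Step III, $\widetilde M$ is block upper triangular with middle block $M_0$. By Claim~\ref{claim:basis}, applied to $(u,v)$ and to $(v,u)$ at each corner, the other two diagonal blocks are square and have determinant $\pm1$. Thus $\widetilde M$ is square, and by~\eqref{eq:M0},
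\[|\det\widetilde M|=Z(a,b,c;p,q,r).\]
In particular, the number of column functions minus the number of row functions is $|W|-|B|\in\{0,\pm1\}$.

On the other hand, $U_W$ and $U_B$ are unitary, so
\[|\det\widetilde M|=\left|\det\begin{pmatrix}\Lambda&U_WF\\GU_B^*&0\end{pmatrix}\right|.\]
Take the Schur complement of the invertible $\Omega\times\Omega$ block of $\Lambda$. By~\eqref{eq:FG}, its entry in row $h$ and column $f$ is
\[\frac1{N^2}\sum_{\bx\in\Omega}\frac{(\Delta^2hf)(\bx)}{e_1(\bx)}.\]
Modulo $N$, the degree of $\Delta f$ is $p+2r+2$ and that of $\Delta h$ is $-(p+2r+1)$. So the summand depends only on the class of $\bx$. Each class represented in $\Omega$ contains exactly six triples $(1,\beta,\gamma)$, and therefore the entry equals $\langle hf\rangle$. The same count gives $\prod_{\bx\in\Omega}|e_1(\bx)|=\Pi_N$.

If $|W|>|B|$, the Schur complement has one more row, with entries $(\Delta f)(\bx_0)/(\sqrt3N)$. If $|W|<|B|$, it has one more column, with entries $-(\Delta h)(\bx_0)/(\sqrt3N)$. As $|\Delta(\bx_0)|=3\sqrt3$, this is the row or column appended to $K$, up to a common factor of modulus 1. Hence $|\det\widetilde M|=\Pi_N|\det K|$.
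\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hankel}]
The inequalities~\eqref{eq:stairs} imply $x\leq q$ and $y,z\leq p$, so $T(p,q,r)=Z(q,p,p;p,q,r)$. The three pairs $(u,v)$ are $(0,\delta_1)$, $(\delta_3,0)$ and $(0,\delta_2)$. All sets $\mathcal S$ that occur are empty, and the exponents of $e_2$ in $\mathcal E(\delta,0)$ form the set $I(\delta)$. Exponents of $e_3$ matter only modulo $N$. So we may take the column functions to be $e_3^p\,\mathcal E(\delta_3,0)$, and the row functions to be $e_3^{q-r}\mathcal E(\delta_1,0)$ and $e_3^{p+1}\mathcal E(\delta_2,0)$. The products $hf$ then have degree $N-5$ and $2N-5$, respectively, which gives the entries $\mu_{\eps,i+j}$. The appended entries are as stated, since $e_2(\bx_0)=0$ and $e_3(\bx_0)=1$. Finally, $K$ is empty if $r-p\leq1$, and $K=(3/N)$ if $\delta_1=\delta_2=1$.
\end{proof}

\section{Weights and cyclic symmetry}

In this section we prove Theorem~\ref{thm:weight}. All six parameters now equal $n$, so $\mathcal T_n=\Theta$. The three line numbers of the triangle $(i,j,k)$ are
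\[m=(n-i+j,\ n-j+k,\ n-k+i).\]
Let $\mathcal A$ be the set of all triples of non-negative integers with sum $3n$. The white and black triangles correspond to the $m\in\mathcal A$ with $m_1-m_2\equiv1$ and $2\pmod3$, respectively. Rotation by $120^\circ$ is the map $m\mapsto(m_2,m_3,m_1)$.

A \emph{step} in $\mathcal A$ adds one of $(-1,0,1)$, $(1,-1,0)$, $(0,1,-1)$. If a step from $m$ to $m'$ lowers one coordinate from $h$ to $h-1$ and raises another from $h'-1$ to $h'$, let $E(m,m')=\sqrt{\varphi(h)\varphi(h')}$. Let all other entries of the $\mathcal A\times\mathcal A$ matrix $E$ be zero. This is the three-particle case of the compactified Ruijsenaars--Schneider operator, which was diagonalised by van Diejen and Vinet~\cite{DV}. We include the argument in the form that we need.

\begin{lemma}[cf.~\cite{DV}]\label{lemma:DV}
The matrix $E$ is normal. It has a basis of eigenvectors indexed by $l\in\mathcal A$, such that the $l$-th eigenvalue has modulus $|1+Q^{l_1+g}+Q^{l_1+l_2+2g}|$, and composition with the rotation multiplies the $l$-th eigenvector by $\omega^{l_1-l_2}$.
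\end{lemma}
\begin{proof}
Represent $m\in\mathcal A$ by real numbers $\theta_1,\theta_2,\theta_3$, up to a common translation, with $\theta_2-\theta_1=m_1+g$ and $\theta_3-\theta_2=m_2+g$. For $d\in\{1,2\}$, let
\[(D_d\psi)(\theta)=\sum_{\substack{J\subset\{1,2,3\}\\|J|=d}}\ \prod_{s\in J,\ s'\notin J}\frac{[\theta_s-\theta_{s'}+g]}{[\theta_s-\theta_{s'}]}\ \psi(\theta+\mathbf 1_J).\]
The terms of $D_1$ are steps, and those of $D_2$ are reversed steps. In both, lowering a coordinate from $h$ to $h-1$ contributes the factor $\varphi^-(h)=[h]/[h+g]$, and raising one from $h-1$ to $h$ contributes $\varphi^+(h)=[h-1+2g]/[h-1+g]$. As $\varphi^-(0)=0$, both operators act on $\mathbb C^{\mathcal A}$. For $1\leq h\leq3n$ the two factors are positive, with product $\varphi(h)$. So conjugation by the rotation-invariant diagonal matrix with entries $\prod_s\prod_{h=1}^{m_s}\sqrt{\varphi^+(h)/\varphi^-(h)}$ turns $D_1$ into $E$ and $D_2$ into $E^{\mathsf T}$. It suffices to find a suitable common eigenbasis of $D_1$ and $D_2$.

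Up to constant factors, these are Macdonald's operators in the variables $Q^{\theta_s}$, with parameters $(Q,Q^g)$. For $l\in\mathcal A$, let $\lambda=(l_1+l_2,l_1,0)$, let $P_\lambda$ be the Macdonald polynomial, and put
\[\psi_l(\theta)=Q^{-|\lambda|(\theta_1+\theta_2+\theta_3)/3}P_\lambda(Q^{\theta_1},Q^{\theta_2},Q^{\theta_3}).\]
This function is translation invariant. By~\cite[VI.4]{Mac}, it is an eigenfunction of both operators, and its eigenvalue for $D_1$ is
\[Q^{-g-|\lambda|/3}\left(1+Q^{l_1+g}+Q^{l_1+l_2+2g}\right).\]
These numbers are the traces of distinct points of the fundamental alcove of $SU(3)$. They are distinct, because the trace determines a conjugacy class of $SU(3)$. This also shows that $P_\lambda$ is defined at our parameters, since the denominators in its triangular construction from $D_1$ are differences of these eigenvalues. By the evaluation formula~\cite[VI.6]{Mac},
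\[|P_\lambda(1,Q^g,Q^{2g})|=\prod_{s<s'}\ \prod_{h=0}^{\lambda_s-\lambda_{s'}-1}\frac{[h+(s'-s+1)g]}{[h+(s'-s)g]}\neq0,\]
so $\psi_l$ does not vanish at $m=(0,0,3n)$. Hence the $\psi_l$ form a basis. Finally, the rotation replaces $\theta$ by $(\theta_2,\theta_3,\theta_1+3n+3g)$, which multiplies $\psi_l$ by $\omega^{-|\lambda|}=\omega^{l_1-l_2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weight}]
Let $\mathcal V$ be either $\mathbb C^{\mathcal A}$ or its rotation-invariant subspace. Decompose it as $\mathcal V_0\oplus\mathcal V_1\oplus\mathcal V_2$ according to $m_1-m_2$ modulo 3, which the rotation preserves. Then $E$ consists of three blocks $E_s:\mathcal V_s\to\mathcal V_{s+1}$, and normality gives $E_sE_s^*=E_{s+1}^*E_{s+1}$. So the three blocks have the same non-zero singular values. It follows that if $E_1$ is invertible, then $|\det E_1|^3$, computed in orthonormal bases, is the product of the moduli of the non-zero eigenvalues of $E$ on $\mathcal V$. The only zero eigenvalue is the one with $l=(n,n,n)$.

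\ref{w1}: For $\mathcal V=\mathbb C^{\mathcal A}$, the block $E_1$ is the weighted adjacency matrix of $\mathcal T_n$. As in~\eqref{eq:M0}, $|\det E_1|$ is the total weight of the tilings. This is positive, so the formula follows from Lemma~\ref{lemma:DV}.

\ref{w2}: The rotation acts freely on the unit triangles. So on the invariant subspace, $E_1$ is the weighted adjacency matrix of the quotient graph, with the weights of parallel edges added. Perfect matchings of the quotient correspond to invariant tilings, and the weight of a matching is the cube root of the weight of the tiling.

A cyclically symmetric plane partition can be emptied by repeatedly removing an orbit of maximal cubes. For an orbit of three cubes, the three unit hexagons are disjoint, and the permutation in the quotient is multiplied by a 3-cycle. For a cube on the diagonal, one edge of the matching is replaced by a parallel edge, and the permutation does not change. Thus all terms of $\det E_1$ have the same sign, and the formula again follows from Lemma~\ref{lemma:DV}. For $g=1$, substitute $s=l_1+1$ and $t=l_1+l_2+2$.

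\ref{w3}: Let $g\to0$ in~\ref{w1}. Then $\varphi(1)\to2$ and $\varphi(h)\to1$ for $2\leq h\leq3n-1$, while $h=3n$ does not occur in $\mathcal T_n$. There are $6n$ triangles on lines numbered 0, each on only one such line. So a tiling in which $w$ lozenges lie along these lines has limiting weight $\sqrt2^{\,6n-2w}=8^n2^{-w}$. In the limiting product, the triples $l$ with no zero coordinate contribute $\Pi_{3n}=T_{n-1}$. The others contribute $\prod_{\rho^{3n}=1}|2+\rho|=8^n-(-1)^n$. Dividing by $8^n$ completes the proof.
\end{proof}

\section{Asymptotics}

In this section we prove Theorem~\ref{thm:asym}. We let $N\to\infty$ in a fixed residue class modulo 3. Put $\tau=e^{\pi\ii/3}$ and $y=-e^{-\pi/\sqrt3}$. For an $N$-th root of unity $\beta$, let $\gamma_0=-1-\beta$. Then $\gamma_0^N=1$ exactly when $3\mid N$ and $\beta=\omega^{\pm1}$. On the upper half of the unit circle, write $\beta=\omega e^{2\pi\ii\nu/N}$ with $\nu\in\mathbb Z-N/3$ and $-N/3\leq\nu\leq N/6$. Since $|\gamma_0|=2\cos(\pi/3+\pi\nu/N)$ and $\gamma_0=\omega^2(1+2\pi\ii\nu\tau/N+O(\nu^2/N^2))$, there is an absolute constant $c_0>0$ such that
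\begin{equation}\label{eq:local}
N\big|\log|\gamma_0|\big|\geq c_0|\nu|,\qquad\text{and}\qquad\gamma_0^N\to\omega^{-N}e^{2\pi\ii\nu\tau}=y^{3\nu}\quad\text{for fixed }\nu.
\end{equation}

We start with $\Pi_N$. Estimates of this kind are known for Wendt's determinant~\cite{B} and for dimers on the torus~\cite{BT,KSW}. We give the short proof in order to fix the constant.

\begin{lemma}\label{lemma:Pi}
If $3\nmid N$, then $\Pi_N\sim3^{5/12}2^{-N/2}e^{\mathfrak mN^2/6}$. If $3\mid N$, the same holds with the additional factor $(\kappa\varpi N/9)^{1/3}$.
\end{lemma}
\begin{proof}
Let $Y_N$ be the product of the non-zero numbers $|1+\beta+\gamma|$ with $\beta^N=\gamma^N=1$. Removing the pairs for which $1,\beta,\gamma$ are not distinct gives $\Pi_N^6=9Y_N/(2^N-(-1)^N)^3$. For fixed $\beta$, the product over $\gamma$ is $|1-\gamma_0^N|$, or $N$ if $\gamma_0^N=1$. Extract from it the factor $\max\{1,|\gamma_0|\}^N$. Smyth~\cite{S} showed that $\int_{-1/3}^{1/3}\log(2\cos\pi z)\,dz=\mathfrak m$, so the Euler--Maclaurin formula gives
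\[N\sum_\beta\log\max\{1,|\gamma_0|\}=\mathfrak mN^2-\sqrt3\,\pi B_2(\{N/3\})+o(1),\]
where $B_2(0)=1/6$ and $B_2(1/3)=B_2(2/3)=-1/18$. By~\eqref{eq:local} and dominated convergence, the product of the remaining factors $|1-\gamma_0^{\pm N}|$ tends to $\prod_{\nu\neq0}(1-y^{3|\nu|})^2$. Now $y=e^{2\pi\ii/(1-\omega)}$ and $y^3=e^{2\pi\ii\omega}$. So in terms of the Dedekind eta function,
\[Y_N\sim N^2|\eta(\omega)|^4e^{\mathfrak mN^2}\quad\text{if }3\mid N,\qquad Y_N\sim\left|\frac{\eta(1/(1-\omega))}{\eta(\omega)}\right|^2e^{\mathfrak mN^2}=\sqrt3\,e^{\mathfrak mN^2}\quad\text{if }3\nmid N,\]
where we used $|\eta(-1/z)|^2=|z||\eta(z)|^2$. The lemma follows from the classical value $|\eta(\omega)|^2=3^{1/4}\Gamma(1/3)^3/(4\pi^2)=3^{1/4}\kappa\varpi/9$; see~\cite[Chapter 23]{NIST}.
\end{proof}

The entries of $K$ are governed by elliptic functions. Let $\wp$ be the Weierstrass function with $\wp'^2=4\wp^3+1$. This is the equianharmonic case~\cite[Chapter 23]{NIST}. The period lattice is generated by $\ell=\varpi e^{-\pi\ii/6}/\sqrt3$ and $\bar\ell=\tau\ell$. Modulo periods, the zeros of $\wp$ are $z_\eps=\eps\varpi/3$ for $\eps\in\{1,2\}$, and $\wp'(z_\eps)=(-1)^\eps$. As $\wp''=6\wp^2$, the function $\wp'-(-1)^\eps$ has a triple zero at $z_\eps$, and no other zero modulo periods. We can therefore define meromorphic functions $X_1,X_2$ by
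\[X_\eps^3=\tfrac12\big((-1)^\eps-\wp'\big),\qquad X_\eps(z)\sim1/z\quad\text{as }z\to0.\]
They are real on the real axis, and satisfy
\begin{equation}\label{eq:dixon}
X_2^3-X_1^3=1,\qquad X_1X_2=\wp,\qquad X_1'=-X_2^2,\qquad X_2'=-X_1^2.
\end{equation}
In particular, $X_\eps(z_\eps)=0$ and $|X_\eps'(z_\eps)|=|X_{3-\eps}(z_\eps)|=1$. These are versions of Dixon's functions, whose explicit continued fractions~\cite{CF} are closely related to the determinant evaluation below.

Translation by a period multiplies $X_\eps$ by a cube root of unity. We have $X_\eps(\omega z)=\omega^{-1}X_\eps(z)$, and so $X'_\eps(\omega z)=\omega X'_\eps(z)$. Taking $z=z_\eps$, where $\omega z_\eps=z_\eps-\eps\ell$, and then using complex conjugation, we find
\begin{equation}\label{eq:mult}
X_\eps(z+\ell)=\omega^{-\eps}X_\eps(z),\qquad X_\eps(z+\bar\ell)=\omega^{\eps}X_\eps(z).
\end{equation}
Define $\phi_j$ to be $X_1^{(j)}$, $X_2^{(j)}$ or $-\wp^{(j-1)}$ according as $N\equiv1$, $2$ or $0\pmod3$, where $j\geq1$ in the last case.

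\begin{lemma}\label{lemma:mu}
Fix $\eps$ and $j$ such that $\mu_{\eps,j}$ is defined, with $j\geq2$ if $3\mid N$. Then
\[\mu_{\eps,j}=\kappa\left(\frac\varpi N\right)^{j+1}\big(\phi_j(z_\eps)+o(1)\big).\]
\end{lemma}
\begin{proof}
Let $k=(\eps N-2j-5)/3$. For large $N$, all exponents of $\gamma$ in $(\Delta^2e_2^je_3^k)(1,\beta,\gamma)$ lie in $[1,N]$. For $1\leq h\leq N$ and $\gamma_0^N\neq1$, we have
\[\frac1N\sum_{\gamma^N=1}\frac{\gamma^h}{\gamma-\gamma_0}=\frac{\gamma_0^{h-1}}{1-\gamma_0^N}.\]
If $\gamma_0^N=1$, then $e_2(1,\beta,\gamma_0)=0$ and $j\geq2$. The summand in $\mu_{\eps,j}$ is then a polynomial in $\gamma$ that vanishes at $\gamma_0$ and has exponents in $[1,N-1]$, so it sums to zero. Therefore
\[\mu_{\eps,j}=\frac1{6N}\sum_{\beta:\ \gamma_0^N\neq1}\frac{(\Delta^2e_2^je_3^k)(1,\beta,\gamma_0)}{\gamma_0(1-\gamma_0^N)},\]
where a term with $\gamma_0=0$ is read as 0.

The terms for $\beta$ and $\bar\beta$ are conjugate. On the upper half circle, at the point $(1,\beta,\gamma_0)$ we have
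\[e_2=e_3-1=(1+\tau)\frac{2\pi\ii\nu}N+O(\nu^2/N^2),\qquad|e_3|=|\gamma_0|,\]
and $\Delta^2/\gamma_0\to-27\omega$ for fixed $\nu$. As $k/N\to\eps/3\in(0,1)$, it follows from~\eqref{eq:local} that the terms are uniformly $O(N^{-j}|\nu|^je^{-c_0|\nu|/4})$. By dominated convergence,
\begin{equation}\label{eq:limit}
N^{j+1}\mu_{\eps,j}\to\operatorname{Re}\left(-9\omega(1+\tau)^j\,\Psi^{(j)}\Big(\frac{\eps(1+\tau)}3\Big)\right),\qquad\text{where}\quad\Psi(w)=\sum_{\substack{\nu\in\mathbb Z-N/3\\\nu\neq0}}\frac{e^{2\pi\ii\nu w}}{1-y^{3\nu}}.
\end{equation}

This is a classical series of Kronecker type, convergent for $0<\operatorname{Im}w<\operatorname{Im}\tau$. After subtracting the geometric series $\sum_{\nu>0}e^{2\pi\ii\nu w}$, it converges for $|\operatorname{Im}w|<\operatorname{Im}\tau$. So $\Psi$ continues to this strip with only simple poles at the integers, and its residue at 0 is $-1/(2\pi\ii)$. For $\operatorname{Im}w<0$, the geometric series continues as $-\sum_{\nu\leq0}e^{2\pi\ii\nu w}$. It follows that
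\[\Psi(w+1)=\omega^{-N}\Psi(w),\qquad\Psi(w+\tau)=\omega^N\Psi(w)+\mathbf 1_{3\mid N}.\]
Thus $\phi(z)=-2\pi\ii\,\Psi(z/\ell)/\ell$ is meromorphic on $\mathbb C$, has simple poles at the periods of $\wp$ and no other poles, and has residue 1 at 0.

If $3\nmid N$, then by~\eqref{eq:mult} the function $\phi-\phi_0$ is entire and bounded, with a non-trivial multiplier, so it is zero. If $3\mid N$, then $\phi'+\wp$ is entire and elliptic, so it is constant. In both cases $\phi^{(j)}=\phi_j$. Since $1+\tau=\varpi/\ell$ and $\omega\ell=\ii\varpi/\sqrt3$, the limit in~\eqref{eq:limit} equals $\kappa\varpi^{j+1}\phi_j(z_\eps)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asym}]
\ref{a1}: We use the matrix $K$ of Corollary~\ref{cor:hankel}. For $\eps\in\{1,2\}$, let $d_\eps=|I(\delta_\eps)|$, and let $i_\eps\in\{0,1,2\}$ be congruent to $\delta_\eps+1$ modulo 3. Then $I(\delta_\eps)=\{i_\eps+3h:0\leq h<d_\eps\}$ and $N\equiv i_1-i_2\pmod3$. Put
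\[J=\{i_1+i_2-1+3h:0\leq h<d_1+d_2\}.\]
There are three cases.
\begin{itemize}
\item If $d_0\geq1$, then $J=I(\delta_3)$, and nothing was appended to $K$. Put $\rho=1$.
\item If $i_1=i_2=2$, then $J=I(\delta_3)\setminus\{0\}$, and a row was appended. Expand $\det K$ along it, and put $\rho=3/N$.
\item If $i_1=i_2=0$, then $J=I(\delta_3)\cup\{-1\}$, and a column was appended. Give it the index $-1$, and put $\phi_{-1}=1$, $(-1)!=1$ and $\rho=3/(\kappa N)$.
\end{itemize}
If $3\mid N$, all remaining entries $\mu_{\eps,i+j}$ have $i+j\geq2$. So Lemma~\ref{lemma:mu} applies, and extracting common factors from the rows and columns gives
\begin{equation}\label{eq:detK}
|\det K|=\rho\,\big(|\det\Phi|+o(1)\big)\prod_{j}\sqrt\kappa\left(\frac\varpi N\right)^{j+1/2},\qquad\Phi=\big(\phi_j^{(i)}(z_\eps)\big)_{(\eps,i),\ j\in J}.
\end{equation}
Here the product runs over the disjoint union of $I(\delta_1)$, $I(\delta_2)$ and $J$. We show that $|\det\Phi|=\prod_jj!$, with the same range.

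By~\eqref{eq:dixon},
\[X_1'=-X_2^2,\qquad X_1''=2X_1^2X_2,\qquad\wp=X_1X_2,\qquad-\wp'=X_1^3+X_2^3,\qquad\wp''=6X_1^2X_2^2,\]
and the first two identities also hold with $X_1$ and $X_2$ exchanged. Differentiating a monomial in $X_1,X_2$ gives monomials in which both exponents are lowered by 1 modulo 3. Checking the nine pairs $(i_1,i_2)$ against these formulas, we see that each $\phi_j$ with $j\in J$ is $X_1^{i_1}X_2^{i_2}$ times a polynomial in $X_1^3=X_2^3-1$. Since $\phi_j(z)\sim\pm j!\,z^{-j-1}$ as $z\to0$, for $j=i_1+i_2-1+3h$ this polynomial has degree $h$ and leading coefficient $\pm j!$.

Divide column $j$ of $\Phi$ by $\pm j!$. Unitriangular column operations then replace the functions $\phi_j$ by
\[X_1^iX_2^{i_2}\quad(i\in I(\delta_1)),\qquad\text{followed by}\qquad X_1^{i_1+3d_1}X_2^i\quad(i\in I(\delta_2)),\]
since these are $X_1^{i_1}X_2^{i_2}$ times monic polynomials in $X_1^3$ of degrees $0,1,\ldots,d_1+d_2-1$. As $X_\eps$ has a simple zero at $z_\eps$, the new matrix is triangular, and its diagonal entry in row $(\eps,i)$ has modulus $i!$. This proves the formula for $|\det\Phi|$.

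It remains to replace $J$ by $I(\delta_3)$ in~\eqref{eq:detK}. In both cases with $d_0=0$, this changes $\rho$ into $(\kappa\varpi N/9)^{-1/2}$. Since $3\mid N$ if $d_0\in\{0,3\}$, and $3\nmid N$ in the only other case $d_0=1$, the result follows from Lemma~\ref{lemma:Pi}.

\ref{a2}: Only boundedly many cubes satisfy~\eqref{eq:stairs} and lie outside the box. Intersection with the box is therefore a bounded-to-one map on plane partitions, so $Z\leq T(p,q,r)=O(Z)$, where $Z=Z(a,b,c;p,q,r)$. The function $T$ is symmetric, so we may apply~\ref{a1}. The sum $\sum_{j\in I(\delta)}(j+1/2)$ equals $\delta^2/6$ if $3\mid\delta$, and $(\delta^2-1)/6$ otherwise. Hence the total exponent of $N$ in~\ref{a1} is $1/3-(\delta_1^2+\delta_2^2+\delta_3^2)/6$, as required.
\end{proof}

\end{document}
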